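# A short proof that the conical and orbifold analytic torsions agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Yu proved that Dar's conical analytic torsion equals Ma's orbifold analytic torsion on a compact orbifold with isolated conical singularities. We give a proof whose only estimate is a one-variable integral. A cutoff shows that every orbifold eigenform is an eigenform of the conical Laplacian. These eigenforms already form an orthonormal basis, so the two Laplacians are equal. The argument allows any isotropy action on the flat bundle, and it extends to non-isolated singularities.

## 1. Introduction

A compact orbifold with isolated conical singularities and a flat bundle has two analytic torsions. Dar's torsion $T_{\rm c}$ [Da] is defined by $L^2$ analysis on the incomplete manifold of regular points. Ma's torsion $T_{\rm o}$ ([Ma]; see [DY, SY] for the real case) is defined using forms that are smooth in orbifold charts.

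**Theorem (Dai–Yu [DY, Theorem 1.1]).** *Let $X$ be a compact manifold with isolated conical singularities which has an orbifold structure. Let $F$ be a flat real orbifold vector bundle with trivial isotropy action on its fibres. For any orbifold metrics $g^{TX}$ and $g^F$,*
$$T_{\rm c}(X,g^{TX},g^F)=T_{\rm o}(X,g^{TX},g^F).$$

### Previous work

The only earlier proof I know is that of [DY], which is written for even-dimensional $X$. Following Cheeger [C1], it constructs Green kernels on a cone by separation of variables and bounds them pointwise. From these bounds it derives a Sobolev inequality and then estimates for the conical heat kernel. Duhamel's principle identifies the two heat kernels. A separate Mayer–Vietoris computation of $L^2$ cohomology identifies the harmonic forms.

There are related results on operator domains. Fedosova [Fe, §7] relates the orbifold Laplacian of a hyperbolic 2-orbifold to the self-adjoint extensions at its cone points. Isozaki and Lassas [IL, Lemma 1.11] use capacity to remove the singular set from the Sobolev space $H^1$ of functions.

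### What is new

The main contribution is the proof in Section 3. It needs none of the steps of [DY] listed above, and it gives a stronger statement.

**Theorem 1.** *Let $X$ be a compact orbifold of dimension $n\ge2$ whose singular points lie in a finite set $\Sigma$. Let $F$ be any flat real orbifold vector bundle, and let $g^{TX}$, $g^F$ be any smooth orbifold metrics. Then, for every ideal boundary condition on $X\setminus\Sigma$, the conical and orbifold Laplacians are the same self-adjoint operator:*
$$\Delta_{\rm c}=\Delta_{\rm o}.$$
*In particular, $T_{\rm c}(X,g^{TX},g^F)=T_{\rm o}(X,g^{TX},g^F)$.*

Nothing is assumed about the isotropy action on $F$, orientability, or the parity of $n$. The metric $g^{TX}$ need not be exactly conical, and $g^F$ need not be flat, even near $\Sigma$.

Theorem 1 contains the Dai–Yu theorem. In dimension one, their standing assumption that the links have no middle-degree cohomology excludes singular points, so there is nothing to compare. Section 5 gives an extension to arbitrary compact orbifolds of any dimension.

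The proof builds on two known ideas.

- Dai and Yu observe, in the proof of [DY, Theorem 3.3], that orbifold harmonic forms lie in $\ker\Delta_{\rm c}$. We prove the corresponding inclusion for *all* eigenspaces. Completeness of the eigenforms then gives the reverse inclusions for free.
- Cutting off near a set of codimension at least two is a classical device. See Li–Tian [LT], Grieser–Lesch [GL, §2], and Kaad–van Suijlekom [KS, Proposition 30]. We prove the version we need.

## 2. The two torsions

As in [DY], orbifolds are effective. Each point has a chart $B/G$, where $B\subset\mathbb R^n$ is the unit ball and $G\subset O(n)$ is finite. The bundle, its flat connection and the metrics lift to smooth $G$-equivariant data on $B$. After shrinking and rescaling the chart, we may assume that they are smooth on $\overline B$.

Put $M=X\setminus\Sigma$. We use three graded spaces of $F$-valued forms,
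$$\Omega_0\subset\Omega\subset H.$$

- $\Omega_0$ consists of the smooth forms with compact support in $M$.
- $\Omega$ consists of the smooth orbifold forms, that is, those given in every chart by smooth invariant forms. They are bounded, since $X$ is compact.
- $H$ consists of the square-integrable forms on $M$. Since $\Sigma$ has measure zero, $H$ is also the orbifold $L^2$ space, with the same inner product.

Let $d$ be the differential induced by the flat connection, let $\delta$ be its formal adjoint, and let $\Delta=d\delta+\delta d$. These operators commute with the chart groups, so
$$d\,\Omega\subset\Omega,\qquad \delta\,\Omega\subset\Omega. \tag{1}$$
Integration by parts in charts gives $\langle d\alpha,\beta\rangle=\langle\alpha,\delta\beta\rangle$ for $\alpha,\beta\in\Omega$.

**The orbifold Laplacian** $\Delta_{\rm o}$ is the closure of $\Delta|_\Omega$. Its basic property is the following.

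> **(A)** $H$ has an orthonormal basis of forms $\varphi_j\in\Omega$, each of pure degree, with $\Delta\varphi_j=\lambda_j\varphi_j$ and $0\le\lambda_j\to\infty$. In particular, $\Delta_{\rm o}$ is self-adjoint.

This is the usual spectral theorem on a compact orbifold; see [Bu], and also [G+, §2.2] and [SY, §4.1]. Its proof is the same as on a closed manifold. The Gårding inequality and the Rellich lemma, applied in finitely many charts, give a basis of weak eigenforms. Interior elliptic regularity on $B$ shows that they are smooth. No analysis on cones is involved.

**The conical Laplacian.** Let $d_{\min}$ and $\delta_{\min}$ be the closures of $d|_{\Omega_0}$ and $\delta|_{\Omega_0}$ in $H$, and put $d_{\max}=\delta_{\min}^*$. An *ideal boundary condition* is a choice, in each degree, of a closed operator $D$ such that
$$d_{\min}\subset D\subset d_{\max},\qquad \operatorname{im}D\subset\ker D.$$
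Both $d_{\min}$ and $d_{\max}$ are examples. Taking adjoints in $D\subset d_{\max}$, we see that
$$d_{\min}\subset D,\qquad \delta_{\min}\subset D^*. \tag{2}$$
The conical Laplacian is $\Delta_{\rm c}=DD^*+D^*D$, with its natural domain.

> **(B)** $\Delta_{\rm c}$ is self-adjoint.

This holds for every Hilbert complex [BL, §2]. Indeed, $DD^*$ and $D^*D$ are self-adjoint by von Neumann's theorem. They vanish on $(\ker D)^\perp$ and $\ker D$ respectively, so their sum is an orthogonal direct sum of self-adjoint operators.

Dai and Yu quote from [C2] that $d_{\min}=d_{\max}$, and so they write $\Delta_{\rm c}=d_{\min}\delta_{\min}+\delta_{\min}d_{\min}$. We do not need this fact, and we recover it in Section 4.

**The torsions.** For $\bullet\in\{{\rm c},{\rm o}\}$ and large $\operatorname{Re}s$, put
$$\zeta_\bullet(s)=-\sum_{i=0}^n(-1)^i\,i\sum_{\lambda}\lambda^{-s}.$$
Here $\lambda$ runs over the positive eigenvalues of $\Delta_\bullet$ on $i$-forms, with multiplicity. This is the Mellin transform of the heat trace used in [DY], written as a series. The torsion is
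$$T_\bullet=\exp\big(\tfrac12\zeta_\bullet'(0)\big),$$
defined by meromorphic continuation. The continuation of $\zeta_{\rm o}$ exists and is regular at $0$ ([Ma, Proposition 2.1], [SY, §4.2]). We will show that the two series agree term by term, so the same follows for $\zeta_{\rm c}$.

## 3. Proof of Theorem 1

**Lemma 2.** *Every $\alpha\in\Omega$ lies in the domains of $d_{\min}$ and $\delta_{\min}$, with $d_{\min}\alpha=d\alpha$ and $\delta_{\min}\alpha=\delta\alpha$.*

*Proof.* Choose disjoint charts $B/G$ centred at the points of $\Sigma$, and let $r=|x|$ in each. Fix a smooth function $\eta:\mathbb R\to[0,1]$ with $\eta(t)=0$ for $t\le\frac14$ and $\eta(t)=1$ for $t\ge\frac12$. For $\varepsilon>0$, put $\chi_\varepsilon=\eta(r^\varepsilon)$ in these charts and $\chi_\varepsilon=1$ elsewhere.

The function $\chi_\varepsilon$ is smooth and vanishes near $\Sigma$, so $\chi_\varepsilon\alpha\in\Omega_0$. As $\varepsilon\to0$, it tends to $1$ pointwise on $M$. The lifted metric is comparable to the Euclidean metric on $B$, and $n\ge2$. Hence, with $C$ independent of $\varepsilon$,
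$$\|d\chi_\varepsilon\|_{L^2}^2\le C\int_0^1(\varepsilon r^{\varepsilon-1})^2\,r^{n-1}\,dr=\frac{C\varepsilon^2}{2\varepsilon+n-2}\le\frac{C\varepsilon}{2}. \tag{3}$$
The Leibniz rule and its formal adjoint give
$$d(\chi_\varepsilon\alpha)=\chi_\varepsilon\,d\alpha+d\chi_\varepsilon\wedge\alpha,\qquad
\delta(\chi_\varepsilon\alpha)=\chi_\varepsilon\,\delta\alpha-\iota_{\nabla\chi_\varepsilon}\alpha. \tag{4}$$
Since $\alpha$ is bounded, the last term in each formula tends to $0$ in $H$ by (3). Dominated convergence now gives $\chi_\varepsilon\alpha\to\alpha$, $d(\chi_\varepsilon\alpha)\to d\alpha$ and $\delta(\chi_\varepsilon\alpha)\to\delta\alpha$ in $H$. ∎

*Proof of Theorem 1.* By Lemma 2 and (2), the operators $D$ and $D^*$ are defined on $\Omega$, where they equal $d$ and $\delta$. By (1), they map $\Omega$ into itself. Hence $\Omega\subset\operatorname{dom}\Delta_{\rm c}$, and $\Delta_{\rm c}=\Delta$ on $\Omega$. In particular,
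$$\Delta_{\rm c}\varphi_j=\lambda_j\varphi_j=\Delta_{\rm o}\varphi_j\qquad\text{for all }j.$$
Two self-adjoint operators with the same orthonormal eigenbasis and the same eigenvalues are equal. So $\Delta_{\rm c}=\Delta_{\rm o}$ in every degree. Therefore $\zeta_{\rm c}=\zeta_{\rm o}$ and $T_{\rm c}=T_{\rm o}$. ∎

This completes the proof of the Dai–Yu theorem. The remaining sections are supplements.

## 4. Consequences

Equal operators have the same null spaces and the same heat kernels. So the comparisons of harmonic forms and of heat kernels in [DY, Theorems 3.3 and 3.6] follow at once. The uniqueness of the ideal boundary condition, due to Cheeger [C2] in the conical setting, also has a short proof here.

**Corollary 3.** *Under the hypotheses of Theorem 1, $d_{\min}=d_{\max}$. Consequently $\Delta_{\rm c}=d_{\min}\delta_{\min}+\delta_{\min}d_{\min}$.*

*Proof.* Let $\Pi_R$ be the orthogonal projection onto the finite-dimensional space $E_R=\operatorname{span}\{\varphi_j:\lambda_j\le R\}\subset\Omega$. The operators $d$ and $\delta$ commute with $\Delta$, so they preserve $E_R$. For $u\in\operatorname{dom}d_{\max}$ and $\varphi\in E_R$, Lemma 2 gives
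$$\langle d\,\Pi_Ru,\varphi\rangle=\langle\Pi_Ru,\delta\varphi\rangle=\langle u,\delta_{\min}\varphi\rangle=\langle d_{\max}u,\varphi\rangle.$$
Thus $d_{\min}\Pi_Ru=d\,\Pi_Ru=\Pi_Rd_{\max}u$. Let $R\to\infty$. Since $d_{\min}$ is closed, $u\in\operatorname{dom}d_{\min}$. So $d_{\min}=d_{\max}$, which forces $D=d_{\min}$ and $D^*=\delta_{\min}$. ∎

**Remark.** It matters that the cutoff is applied to $d$ and $\delta$ separately. In dimensions two and three, $\Delta|_{\Omega_0}$ need not be essentially self-adjoint, even for functions on a punctured smooth manifold. So the analogue of Lemma 2 for $\Delta$ is false. The proof instead applies the first-order lemma to $\alpha$, and then again to $d\alpha$ and $\delta\alpha$.

## 5. Non-isolated singularities

Now let $X$ be any compact orbifold of dimension $n\ge1$, and let $\Sigma$ be its singular set. In a chart $B/G$, the preimage of $\Sigma$ is the union of the fixed subspaces $\operatorname{Fix}(g)$ for $g\ne1$. Thus $\Sigma$ is closed and has measure zero, and Section 2 applies unchanged. Call $g$ a *reflection* if $\operatorname{Fix}(g)$ is a hyperplane.

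**Theorem 4.** *Let $F$ be a flat real orbifold vector bundle on $X$, and let $g^{TX}$, $g^F$ be any smooth orbifold metrics.*

*(a) If no chart group contains a reflection, then $d_{\min}=d_{\max}$, $\Delta_{\rm c}=\Delta_{\rm o}$ and $T_{\rm c}=T_{\rm o}$.*

*(b) If every reflection acts trivially on the fibres of $F$ over its fixed hyperplane, then $\Delta_{\rm c}=\Delta_{\rm o}$ and $T_{\rm c}=T_{\rm o}$ for the ideal boundary condition $D=d_{\max}$.*

In particular, for the bundles considered by Dai and Yu, the equality of torsions holds on every compact orbifold with $D=d_{\max}$.

*Proof.* We adapt the proof of Lemma 2. By a partition of unity, we may assume that $\alpha\in\Omega$ has compact support in one chart $B/G$. Let $r_g$ be the Euclidean distance to $\operatorname{Fix}(g)$, and put
$$\chi_\varepsilon=\prod_{g\in G\setminus\{1\}}\eta(r_g^{\,\varepsilon}).$$
This function is smooth, and it is $G$-invariant because $G$ permutes the factors. It vanishes near the preimage of $\Sigma$ and tends to $1$ off that set. In particular, $\chi_\varepsilon\alpha\in\Omega_0$. The two error terms in (4) are bounded pointwise by
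$$C\sum_{g\ne1}\varepsilon r_g^{\,\varepsilon-1}|\alpha|
\qquad\text{and}\qquad
C\sum_{g\ne1}\varepsilon r_g^{\,\varepsilon-1}|\iota_{\nabla r_g}\alpha|. \tag{5}$$

Suppose that $\operatorname{Fix}(g)$ has codimension $k\ge2$. Use polar coordinates normal to $\operatorname{Fix}(g)$. The integral in (3), with $k$ in place of $n$, shows that both terms of (5) indexed by $g$ tend to $0$ in $L^2$.

In case (a) this covers every $g\neq 1$, so Lemma 2 holds. The proofs of Theorem 1 and Corollary 3 then apply word for word.

In case (b), let $g$ be a reflection. Choose orthonormal Euclidean coordinates in which $g$ changes the sign of $x_1$ and fixes the other coordinates, so that $r_g=|x_1|$. Consider a point of the hyperplane $x_1=0$.

- The metric is $g$-invariant, so $g$ reverses $\nabla x_1$ at this point. Hence $\nabla x_1$ is a multiple of $\partial/\partial x_1$ there.
- The form $\alpha$ is $g$-invariant and $g$ acts trivially on the fibre. Hence the components of $\alpha$ containing $dx_1$ vanish there.

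So the smooth form $\iota_{\nabla x_1}\alpha$ vanishes on the hyperplane, which gives $|\iota_{\nabla r_g}\alpha|\le Cr_g$. The term indexed by $g$ in the second sum of (5) is therefore uniformly $O(\varepsilon)$.

It follows that $\delta|_\Omega\subset\delta_{\min}=d_{\max}^*$. We also have $d|_\Omega\subset d_{\max}$, by integration by parts against $\Omega_0$. Thus, for $D=d_{\max}$, the operators $D$ and $D^*$ restrict to $d$ and $\delta$ on $\Omega$. This is all that the proof of Theorem 1 requires. ∎

The hypothesis in (b) cannot be dropped. Take $X=[0,L]$ with mirror endpoints. Let $F$ be the flat line bundle, with its flat metric, on which the two reflections act by $+1$ and $-1$. On 1-forms, $\Delta_{\rm o}$ has eigenvalues $((k-\frac12)\pi/L)^2$, while the Laplacian of $d_{\max}$ has eigenvalues $(k\pi/L)^2$, for $k\ge1$. In terms of the Riemann zeta function $\zeta$,
$$\zeta_{\rm o}(s)=(L/\pi)^{2s}(2^{2s}-1)\zeta(2s),\qquad \zeta_{\rm c}(s)=(L/\pi)^{2s}\zeta(2s).$$
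Hence $T_{\rm o}=2^{-1/2}$ and $T_{\rm c}=(2L)^{-1/2}$, which differ unless $L=1$.
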